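# The equations of matrices with multiple eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all equations of lowest degree for real symmetric and Hermitian matrices with a repeated eigenvalue, with at most $d$ distinct eigenvalues, or with an eigenvalue of multiplicity at least $r$. We deduce that the classical minors of $(\mathbf 1,A,\dots,A^{n-1})$ do not generate the ideal of matrices with a repeated eigenvalue when $n\ge 8$ (symmetric) or $n\ge 6$ (Hermitian). This answers a question of Domokos. Moreover, this ideal needs generators whose degree exceeds the lowest degree by an amount tending to infinity with $n$. In contrast, for multiplicity $r>n/2$ the lowest-degree equations generate the ideal.

## 1. Introduction

We treat two cases together, with $K$ acting on $\mathfrak p=\mathfrak p_n$ by conjugation:

- **(Sym)** $\mathfrak p=\mathrm{Sym}_n(\mathbb C)$ and $K=O_n(\mathbb C)$;
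- **(Her)** $\mathfrak p=\mathrm{Mat}_n(\mathbb C)$ and $K=GL_n(\mathbb C)$.

Put $R=\mathbb C[\mathfrak p]$. The *type* of a diagonalizable matrix is the partition formed by its eigenvalue multiplicities. For a partition $\mu\ne(n)$ of $n$, with column lengths $\mu'_1,\mu'_2,\dots$, let
$$X_\mu=\overline{\{A\in\mathfrak p\text{ diagonalizable}:\operatorname{type}(A)\not\le\mu\}},\qquad b(\mu)=\sum_a\binom{\mu'_a}{2},$$
where $\le$ is the dominance order. The real symmetric, respectively Hermitian, matrices of these types are Zariski dense in $X_\mu$. So $I(X_\mu)$ is the complexification of their real vanishing ideal. The main examples are:

- $D_d$, the matrices with at most $d$ distinct eigenvalues, for $\mu=(n-d,1^d)$;
- $Y_r$, the matrices with an eigenvalue of multiplicity at least $r$, for $\mu=(r-1,\dots,r-1,\text{remainder})$;
- $Y=Y_2=D_{n-1}$, the matrices with a repeated eigenvalue. Here $b(\mu)=N:=\binom n2$.

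### Previous results

Dey, Görlach and Kaihnsa [DGK, §4] identified $Y_{n-1}$ in case (Sym) with a cone over the coordinate-wise square of a linear space. For $n\geq 4$ they found quadrics defining it set-theoretically, and conjectured that these generate its ideal.

The equations of $Y$ go back to Kummer's and Borchardt's expressions for the discriminant as a sum of squares; see [D1]. Let $J_d$ be the ideal generated by the coordinates of $\mathbf 1\wedge A\wedge\dots\wedge A^d$. Domokos [D2, D3] proved that $\sqrt{J_d}=I(D_d)$ and that $I(D_d)$ begins in degree $\binom{d+1}2$. He also found some irreducible summands in that degree. He asked whether $J_d=I(D_d)$ [D3, Question 1.1], and proved this for $n=3$.

Kostant and Wallach [KW] studied the analogous equations for the non-regular elements of any simple Lie algebra and decomposed their span. A recent paper [FPPV] notes that $I(Y)$ is still not well understood.

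### New results

A *state* is a finite set $B$ of the following kind. In case (Sym), it is a set of positive integers of even size. In case (Her), it is a set of nonzero integers with equally many of each sign. Put $\operatorname{dist}(B,B')=\frac12|B\triangle B'|$. Let $C_k$ be the state $\{1,\dots,2k\}$, respectively $\{\pm1,\dots,\pm k\}$.

A *move* on a state does one of two things:

- it deletes the subset $C_1$; or
- it replaces an element $i$ with $|i|\ge2$ by the adjacent integer of smaller absolute value, provided that integer is absent.

A family of states is *shifted* if it is closed under moves. A *$\mu$-chain* is a sequence $\mathcal A_1\supseteq\mathcal A_2\supseteq\cdots$ of shifted families such that
$$|\mathcal A_a|=\mu'_a,\qquad \operatorname{dist}\le2\text{ on }\mathcal A_1\times\mathcal A_1,\qquad \operatorname{dist}\le1\text{ on }\mathcal A_1\times\mathcal A_2 .$$
Its *occupation numbers* are $m_i=\sum_a\#\{B\in\mathcal A_a:i\in B\}$.

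In case (Sym), let $V(m)$ be the irreducible $O_n$-module whose Young diagram has column lengths $m_1,m_2,\dots$. In case (Her), let $V(m)$ be the irreducible $GL_n$-module whose highest weight has $m_i$ entries $\ge i$ and $m_{-i}$ entries $\le -i$, for each $i>0$.

**Theorem A.** *The ideal $I(X_\mu)$ is zero below degree $b(\mu)$, and*
$$I(X_\mu)_{b(\mu)}\cong\bigoplus_{\mu\text{-chains }\mathcal A}V(m(\mathcal A)).$$
*The summands are pairwise non-isomorphic.*

For example, take $Y$ in case (Sym) with $n=3$. The only family is $\{\emptyset,\{1,2\},\{1,3\}\}$, which gives Kummer's seven cubics.

Set $(n_0,n_1)=(8,17)$ in case (Sym) and $(n_0,n_1)=(6,11)$ in case (Her).

**Theorem B.**

1. *The generators of $J_d$ span the lowest-degree part of $I(D_d)$ if and only if $d\le n-2$ or $n<n_0$. For $n=n_0$ and $d=n-1$ exactly one summand is missing. It has diagram $(4,4,4,4)$, respectively highest weight $(2,2,2,-2,-2,-2)$.*
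2. *$J_d\ne I(D_d)$ whenever $n_0\le d\le n-1$.*
3. *If the Dynkin diagram of a simple Lie algebra contains $A_5$, its Kostant–Wallach equations generate a non-radical ideal.*

Every nonzero invariant subspace of the real form of $I(Y)_N$ expresses the discriminant as a sum of squares [D2, Lemma 6.1]. For $n\ge8$ we therefore obtain such expressions in forms outside the span of the classical minors.

Adding the missing equations does not repair the failure.

**Theorem C.** *The ideal $I(Y)$ has a minimal generator of degree at least $\binom n2+\lfloor n/n_1\rfloor$.*

**Theorem D.** *If $r>n/2$, then $I(Y_r)$ is generated by its lowest-degree part. If $r\ge n/2+1$, it is generated by the $K$-translates of one minor of size $n-r+1$ whose row and column sets are disjoint.*

The case $r=n-1$ proves the conjecture of [DGK] stated above.

We do not determine all minimal generators of $I(Y)$, nor decide Domokos's question for the remaining small values of $d$.

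## 2. Restriction to diagonal matrices

Every diagonalizable element of $\mathfrak p$ is $K$-conjugate to a diagonal matrix. All fibres of the characteristic polynomial map $\mathfrak p\to\mathbb C^n$ have codimension $n$. Indeed, its components are homogeneous, and its zero fibre meets the diagonal matrices only at $0$.

For $n=p+q$, let $\mathfrak q=\mathfrak p_p\times\mathfrak p_q$ be the space of block diagonal matrices. Let $\operatorname{res}$ be the resultant of the characteristic polynomials of the two blocks, and put $\mathfrak q^\circ=\{\operatorname{res}\ne0\}$.

**Lemma 1.** *The map $K\times\mathfrak q^\circ\to\mathfrak p$ is smooth. The restriction of $I(X_\mu)$ generates the vanishing ideal of $X_\mu\cap\mathfrak q^\circ$. The diagonalizable matrices of type $\not\le\mu$ are dense in $X_\mu\cap\mathfrak q^\circ$.*

*Proof.* The map $Z\mapsto ZA_2-A_1Z$ is bijective when $A_1$ and $A_2$ have disjoint spectra, so the differential is surjective. Preimages under smooth maps preserve reducedness and commute with closure. ∎

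Let $T\subset K$ be the subgroup of diagonal matrices. For $n=2$, let $\mathcal H_k$ be the space of harmonic polynomials of degree $k$ on the traceless part of $\mathfrak p_2$. These are exactly the irreducible $K$-modules with a nonzero $T$-fixed vector. The fixed space is a line $\mathbb Cz_k$, on which the transposition acts by $(-1)^k$.

For general $n$, let $K_{ij}\subset K$ be the copy of $O_2$ or $GL_2$ in coordinates $i,j$. The *spin $k$ part at $(i,j)$* of a $T$-fixed vector is its $\mathcal H_k$-isotypic component under $K_{ij}$.

A *covariant* is a $K$-equivariant polynomial map. In case (Her), the next lemma is the generalized Chevalley theorem of [KNV].

**Lemma 2.** *Let $E$ be a finite-dimensional rational $K$-module. Restriction to $\operatorname{diag}(t_1,\dots,t_n)$ identifies covariants $\mathfrak p\to E$ with the $S_n$-equivariant polynomial maps $f:\mathbb C^n\to E^T$ whose spin $k$ part at $(i,j)$ is divisible by $(t_i-t_j)^k$ for all $i<j$ and all $k$.*

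*Proof.* Restriction is injective by density. For $n=2$ we have $R=\mathbb C[\operatorname{tr},\det]\otimes\bigoplus_k\mathcal H_k$. So the covariants with values in $\mathcal H_k$ are the invariant multiples of a single one, which restricts to $(t_1-t_2)^kz_k$. This proves the case $n=2$. Restricting to $\mathfrak p_2\times\mathbb C^{n-2}$ gives necessity for all $n$.

Conversely, the formula $\Phi(g\operatorname{diag}(t)g^{-1})=gf(t)$ defines a regular map on matrices with simple spectrum. By the case $n=2$, its restriction to $\mathfrak p_2\times\mathbb C^{n-2}$ is polynomial. By the smoothness argument of Lemma 1, $\Phi$ is therefore regular wherever the characteristic polynomial has at least $n-1$ distinct roots. The complement has codimension two, so $\Phi$ is polynomial. ∎

## 3. Proof of Theorem A

### 3.1. Skew Howe duality

Fix a large even integer $\ell$, and define:

| | $\mathfrak l$ | $E$ | $F$ |
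|---|---|---|---|
| (Sym) | $\mathfrak{so}_{2\ell}$ | $\bigwedge(\mathbb C^n\otimes\mathbb C^\ell)$ | $\bigwedge^{\rm even}\mathbb C^\ell$ |
| (Her) | $\mathfrak{sl}_{2\ell}$ | $\bigwedge^{n\ell}(\mathbb C^n\otimes\mathbb C^{2\ell})\otimes\det^{-\ell}$ | $\bigwedge^\ell\mathbb C^{2\ell}$ |

The actions of $K$ and $\mathfrak l$ on $E$ commute. We have $E^T=F^{\otimes n}$, with $S_n$ permuting the factors.

The $\mathfrak l$-module $F$ is minuscule. It has a monomial basis $e_B$ indexed by the states with entries of absolute value at most $\ell$. In case (Sym), $e_B$ is the wedge product over $B$. In case (Her), index the basis of $\mathbb C^{2\ell}$ by $\pm1,\dots,\pm\ell$ and take the wedge product over $B\triangle\{-1,\dots,-\ell\}$. This basis is orthonormal for a Hermitian product invariant under the compact form of $\mathfrak l$.

Choose the simple roots so that their root vectors perform the moves, up to sign. The weight $w(B)$ of $e_B$ has all coordinates $\pm\frac12$, and
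$$(w(B),w(B'))=\kappa-\operatorname{dist}(B,B')$$
for a constant $\kappa$. Roots have squared length $2$.

Skew Howe duality [H, Chapter 4] states that
$$E=\bigoplus_m V(m)\otimes L(m).\tag{1}$$
Here the $L(m)$ are pairwise non-isomorphic irreducible $\mathfrak l$-modules. The highest weight of $L(m)$ is $\sum_{s=1}^n w(B_s)$, for any $n$ states with occupation numbers $m$. Each irreducible constituent of $R$ occurs in (1) once $\ell$ is large.

Taking $n=2$ and $T$-fixed vectors gives $F\otimes F=\bigoplus_kF_k$. The spin $k$ part $F_k$ is irreducible, with highest weight $w(\emptyset)+w(C_k)$. The flip $P$ acts on it by $(-1)^k$. No weight of an irreducible module is longer than its highest weight, so
$$e_B\otimes e_{B'}\in\bigoplus_{k\le\operatorname{dist}(B,B')}F_k.\tag{2}$$

Let $\Omega\in\mathfrak l\otimes\mathfrak l$ be the split Casimir element. The Casimir eigenvalue on a module of highest weight $\xi$ is $(\xi,\xi+2\rho)$. Hence $\Omega$ acts on $F_k$ by
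$$(w(\emptyset),w(C_k))-(\rho,w(\emptyset)-w(C_k))=\kappa-k-h_k,$$
where $h_k$ is the number of moves from $C_k$ to $\emptyset$. We have $h_0=0$, $h_1=1$ and $h_k\ge k$. Thus
$$\Theta=P+\kappa-1-\Omega$$
has eigenvalue $(-1)^k-1+k+h_k$ on $F_k$. It is positive semidefinite, with kernel $F_0\oplus F_1$. Consequently
$$Z:=\ker\sum_{i<j}\Theta_{ij}\subset F^{\otimes n}$$
consists of the tensors having only spins $0$ and $1$ at every pair.

### 3.2. Decomposition of $Z$

Let $S^\mu$ be the Specht module. The following proof adapts Kostant's argument for commutative subalgebras [K].

**Proposition 3.** *As an $\mathfrak l$-module, $\operatorname{Hom}_{S_n}(S^\mu,Z)\cong\bigoplus_{\mathcal A}L(m(\mathcal A))$, the sum being over all $\mu$-chains. Distinct $\mu$-chains have distinct occupation numbers.*

*Proof.* Let $U=\mathbb C^{\mu_1}$ and $\mathfrak m=\mathfrak l\oplus\mathfrak{gl}(U)$. The operator $\boldsymbol\Theta=\sum_{i<j}\Theta_{ij}$ acts on $\bigwedge^n(F\otimes U)$ through the $F$ factors. By Schur–Weyl duality, its kernel is
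$$\bigoplus_\nu\operatorname{Hom}_{S_n}(S^\nu,Z)\otimes\mathbb S_{\nu'}U .$$
It suffices to find the $\mathfrak m$-highest weight vectors in this kernel.

On alternating tensors, the flip of two $F$ factors is minus the flip of the corresponding $U$ factors. The latter flip is the split Casimir of $\mathfrak{gl}(U)$. So $\Theta_{ij}=\kappa-1-\Omega^{\mathfrak m}_{ij}$ on such tensors, and
$$\boldsymbol\Theta=\gamma-\tfrac12\operatorname{Cas}_{\mathfrak m}$$
for a constant $\gamma$.

Suppose the kernel contains a highest weight vector of weight $\xi$. Then $(\xi,\xi+2\rho)=2\gamma$. With normalized root vectors $E_\alpha$, every vector $v$ of weight $\xi$ satisfies
$$0\le(\boldsymbol\Theta v,v)=-\sum_{\alpha>0}\|E_\alpha v\|^2 .$$
So every vector of weight $\xi$ is a highest weight vector in the kernel. In particular, the highest weight vectors in the kernel are spanned by wedge monomials.

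Index the basis of $F\otimes U$ by *labels* $x=(B,a)$. For $y=(B',a')$ put
$$\langle x,y\rangle=1+\delta_{aa'}-\operatorname{dist}(B,B')=(\operatorname{wt}x,\operatorname{wt}y)+1-\kappa .$$
Extend this bilinearly to formal sums of labels. The result depends only on the weights and coefficient sums of the two arguments. We have $\langle x,x\rangle=2$. For $x\ne y$ we have $\langle x,y\rangle\le1$, with equality exactly when $\operatorname{wt}x-\operatorname{wt}y$ is a root.

The expectation of $\Omega^{\mathfrak m}$ on the unit vector $e_x\wedge e_y$ is $(\operatorname{wt}x,\operatorname{wt}y)$, decreased by $1$ if the weights differ by a root. So for a set $\mathfrak b$ of $n$ labels, the expectation of $\boldsymbol\Theta$ on $e_{\mathfrak b}=\bigwedge_{x\in\mathfrak b}e_x$ is
$$\sum_{\{x,y\}\subset\mathfrak b}\max(0,-\langle x,y\rangle).$$
Thus $e_{\mathfrak b}$ lies in the kernel exactly when all pairings within $\mathfrak b$ are nonnegative.

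Each $E_\alpha e_{\mathfrak b}$ is a signed sum of distinct monomials. So $e_{\mathfrak b}$ is a highest weight vector exactly when the families $\mathcal A_a=\{B:(B,a)\in\mathfrak b\}$ are shifted and nested. For $U$-weight $\mu'$, these two conditions are the definition of a $\mu$-chain.

Finally, let $\mathfrak b,\mathfrak b'$ be two such sets, possibly of different sizes. Take $x\in\mathfrak b'\setminus\mathfrak b$ and $y\in\mathfrak b\setminus\mathfrak b'$. Their weights cannot differ by a root, because both sets are closed under positive root operators. Hence $\langle x,y\rangle\le0$. For $\eta=\sum_{x\in\mathfrak b'}x-\sum_{y\in\mathfrak b}y$ we obtain
$$\langle\eta,\eta\rangle\ge2\,|\mathfrak b\triangle\mathfrak b'|.\tag{3}$$
If $\mathfrak b$ and $\mathfrak b'$ have the same size and weight, the left side vanishes, so $\mathfrak b=\mathfrak b'$. ∎

### 3.3. Conclusion of the proof

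A Specht polynomial of shape $\mu$ is the product of the Vandermonde determinants of the columns of a tableau of that shape. These polynomials span a copy of $S^\mu$ in $\mathbb C[t]_{b}$, where $b=b(\mu)$. By the Haiman–Woo theorem [MOY], they generate the vanishing ideal of $\{t\in\mathbb C^n:\operatorname{type}(t)\not\le\mu\}$.

A covariant vanishes on $X_\mu$ exactly when its restriction $f$ vanishes on this set. This is impossible for a nonzero covariant of degree less than $b$. In degree $b$, it means that $f\in(S^\mu\otimes F^{\otimes n})^{S_n}$.

Specht polynomials are harmonic, being products of harmonic polynomials in disjoint sets of variables. A nonzero harmonic polynomial is not divisible by $u^2$, where $u=t_i-t_j$. Indeed, in orthogonal coordinates, a lowest term $u^sg$ with $s\ge2$ would contribute an uncancelled multiple of $u^{s-2}g$ to the Laplacian.

So the conditions of Lemma 2 force all parts of $f$ of spin at least $2$ to vanish. The condition for spin $1$ is automatic, because that part is antisymmetric in $t_i,t_j$. Therefore
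$$(I(X_\mu)_b\otimes E)^K\cong(S^\mu\otimes Z)^{S_n}$$
as $\mathfrak l$-modules.

By (1), the multiplicity of $L(m)$ on the left equals that of $V(m)^*$ in $I(X_\mu)_b$. In case (Sym) all the modules are self-dual. In case (Her), duality corresponds to $B\mapsto-B$, which permutes the $\mu$-chains. Proposition 3 now proves Theorem A. ∎

## 4. The classical minors

We use the following form of Pieri's rule for $O_n$ and $GL_n$: tensoring with $\mathbb C^n$ or its dual changes one $m_i$ by $\pm1$. Since $\mathfrak p\subset\mathbb C^n\otimes(\mathbb C^n)^*$,
$$V(m)\subset\mathfrak p\otimes V(m')\quad\Longrightarrow\quad\sum_i|m_i-m_i'|\le2.\tag{4}$$

**Proposition 4.** *The generators of $J_d$ span exactly those summands in Theorem A whose chains contain only states of size at most two.*

*Proof.* The chain is determined by $\mathcal A_1=\{B_0=\emptyset,B_1,\dots,B_d\}$. The span of the generators is a quotient of $\bigwedge^d\mathfrak p^*$. By (4), its constituents satisfy $\sum m_i\le2d$. This forces $|B_k|=2$ for all $k\geq 1$.

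Conversely, suppose that $|B_k|=2$ for all $k\geq 1$. For $B=\{i,j\}$, with $j<0$ in case (Her), define an operator on $E$ by
$$\xi_B(A)=\sum_{s,s'}A_{ss'}\theta_{si}\theta_{s'j}\quad\text{(Sym)},\qquad \xi_B(A)=\sum_{s,s'}A_{ss'}\theta_{si}\frac{\partial}{\partial\theta_{s'j}}\quad\text{(Her)},$$
where the $\theta_{si}$ are the exterior generators. These operators depend equivariantly on $A$, and $e_\emptyset^{\otimes n}$ is $K$-fixed. Summing over permutations of $\{0,\dots,d\}$ gives a covariant
$$\Phi(A)=\sum_\sigma\operatorname{sgn}(\sigma)\operatorname{tr}(A^{\sigma(0)})\,\xi_{B_1}(A^{\sigma(1)})\cdots\xi_{B_d}(A^{\sigma(d)})\,e_\emptyset^{\otimes n}.$$
Its coordinates are linear combinations of the generators of $J_d$.

On diagonal matrices, $\Phi$ is, up to sign, a sum over distinct positions $s_0,\dots,s_d$. The corresponding term is $\det(t_{s_k}^{\,j})_{0\le j,k\le d}$ times the tensor with $e_{B_k}$ in position $s_k$ and $e_\emptyset$ elsewhere. This sum is nonzero: the coefficient of $e_{B_1}\otimes\dots\otimes e_{B_d}\otimes e_\emptyset^{\otimes(n-d)}$ has degree $d$ in $t_n$.

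The sum is also the image of the highest weight vector $(e_{B_0}\wedge\dots\wedge e_{B_d})\otimes e_\emptyset^{\otimes(n-d-1)}$ under an $\mathfrak l$-linear map. So $\Phi$ generates $L(m(\mathcal A))$, and (1) finishes the proof. ∎

**Proof of Theorem B.** (1) If $d\le n-2$, then $\mathcal A_2=\{\emptyset\}$, so all states have size at most two.

Let $d=n-1$. Every state of size at least four can be moved to $C_2$. The smallest shifted family containing $C_2$ consists of all states contained in $C_2$. It has $n_0$ members and diameter two, and it gives the stated module. It extends to every larger size by adjoining successively $\{1,5\},\{1,6\},\dots$, respectively $\{-1,3\},\{-1,4\},\dots$. Now apply Proposition 4.

(2) By (1), choose a homogeneous polynomial $h$ on $\mathfrak p_{n_0}$ lying in $I(Y)\setminus J_{n_0-1}$. Use blocks of sizes $n_0$ and $n-n_0$. Fix an invertible diagonal matrix $A_2^0$ with exactly $d'=d-n_0+1$ distinct eigenvalues.

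Near $(0,A_2^0)$, the second block has at least $d'$ distinct eigenvalues. So at diagonalizable points of $D_d$ in this neighbourhood, the first block has a repeated eigenvalue. By Lemma 1, $h(A_1)$ lies locally in the ideal generated by the restriction of $I(D_d)$.

Now set $A_2=A_2^0$, and let $\pi$ be its minimal polynomial. Replace $1,x,\dots,x^d$ by the basis
$$1,\ x,\ \dots,\ x^{d'-1},\ \pi,\ x\pi,\ \dots,\ x^{n_0-1}\pi .$$
The last $n_0$ elements evaluate to $\pi(A_1)A_1^j\oplus0$. So $J_d$ restricts into $J_{n_0-1}$. If $J_d=I(D_d)$, then $h$ would lie in $J_{n_0-1}$ locally at $0$, and hence globally by homogeneity. This is a contradiction.

(3) The equations of [KW] are the coordinates of $\omega_x^{\nu}$, where $\omega_x(y,z)=(x,[y,z])$ and $\nu$ is the number of positive roots. Choose a Levi subalgebra $\mathfrak s=\mathfrak{sl}_6\oplus\mathfrak z$ of $\mathfrak g$. Let $\mathfrak s^\circ\subset\mathfrak s$ be the open set where $\operatorname{ad}x$ is invertible on $\mathfrak s^\perp$. It meets the centre $\mathfrak z$.

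The map $G\times\mathfrak s^\circ\to\mathfrak g$ is smooth, so a $G$-stable radical ideal restricts to a radical ideal on $\mathfrak s^\circ$. There, $\omega_x$ is the sum of the corresponding form on $\mathfrak s$ and a nondegenerate form on $\mathfrak s^\perp$. So the restricted ideal is generated by the equations for $\mathfrak{sl}_6$.

By [KW, Theorem 0.1], these span the same space as the maximal Jacobian minors of $\operatorname{tr}A^2,\dots,\operatorname{tr}A^6$. Those minors generate $J_5$ on traceless matrices. By (1), this ideal is not radical at the origin. ∎

**Example.** The first counterexample in case (Her) can be checked directly. Let $\mathcal S$ be the $15$-dimensional space of symmetric $6\times6$ matrices with zero upper left $3\times3$ block. Let $h(A)$ be the determinant of
$$\mathcal S\to\textstyle\bigwedge^2\mathbb C^6,\qquad Q\mapsto AQ-QA^{\mathsf T}.$$

If $A$ is diagonalizable with a repeated eigenvalue, the equation $AQ=QA^{\mathsf T}$ has at least seven independent symmetric solutions. Since $\mathcal S$ has codimension six, $h(A)=0$. For general $A$, the solutions are spanned by the six matrices $v_iv_i^{\mathsf T}$, where the $v_i$ are eigenvectors. Their upper left blocks are independent, so $h\ne0$.

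Conjugation by $\operatorname{diag}(s,s,s,1,1,1)$ multiplies $h$ by $s^{15-9}=s^6$. A nonzero coordinate of $\mathbf 1\wedge A\wedge\dots\wedge A^5$ involves a diagonal position, so it has weight at most $5$. Both have degree $15$. Hence $h\notin J_5$.

## 5. Generators of higher degree

Let $e(n)$ be the largest degree of a minimal generator of $I(Y)$, minus $\binom n2$. For $n=1$ the ideal is $(1)$ and $e(1)=0$. Theorem A gives $e(n)\geq 0$, so Theorem C follows from the next two propositions.

**Proposition 5.** $e(n_1)\ge1$.

*Proof.* Put $n=n_1$ and $C=C_2$. Let $\mathcal A$ consist of $\emptyset$, $C$, and all two-element states that meet $C$ and lie in $\{1,\dots,6\}$, respectively $\{\pm1,\pm2,\pm3\}$. This family is shifted and has diameter two. It has $16$, respectively $10$, members, which we call $B_1,\dots,B_{n-1}$. Define
$$f=\prod_{i<j}(t_i-t_j)\cdot\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma\bigl(t_1\,e_C\otimes e_{B_1}\otimes\dots\otimes e_{B_{n-1}}\bigr),$$
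where $\sigma$ permutes both the variables and the tensor factors.

The map $f$ is $S_n$-equivariant and divisible by every $t_i-t_j$. By (2), it has no spin above two. Its spin two part at $(i,j)$ is symmetric in $t_i,t_j$, hence divisible by $(t_i-t_j)^2$. By Lemma 2, $f$ extends to a covariant of degree $N+1$ vanishing on $Y$.

Let $m$ be the occupation numbers of $C,B_1,\dots,B_{n-1}$. They are $(7,7,7,7,4,4)$ in case (Sym), and $(5,5,2)$ for each sign in case (Her). The corresponding weight is dominant.

The $\mathfrak l$-module generated by $f$ is isomorphic to the one generated by $e_C\otimes e_{\mathcal A}$ in $F\otimes L$. Here $L\subset\bigwedge^{n-1}F$ is the irreducible module with highest weight vector $e_{\mathcal A}$. Since $F$ is minuscule, $F\otimes L$ contains $L(m)$. Every highest weight vector in $F\otimes L$ has a nonzero component in $F\otimes e_{\mathcal A}$. For $L(m)$ that component is a multiple of $e_C\otimes e_{\mathcal A}$, by its weight. So $e_C\otimes e_{\mathcal A}$ has nonzero projection to $L(m)$. By (1), $V(m)^*$ occurs in $I(Y)_{N+1}$.

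Suppose it also occurs in $R_1\cdot I(Y)_N$. By Theorem A and (4), there is a shifted family $\mathcal A'$ of size $n$ and diameter at most two with the following property. The formal sum
$$\eta=\sum_{B\in\mathcal A'}B-\sum_{B\in\mathcal A}B$$
has $\mathfrak l$-weight $w(C)+\alpha$, where $\alpha$ is an integer vector with $\sum|\alpha_i|\le2$.

Use the form of §3.2 with $\dim U=1$, and put $k=|\mathcal A\setminus\mathcal A'|$. Since $\eta$ has coefficient sum $1$, inequality (3) gives
$$4k+2\le\langle\eta,\eta\rangle=2+2(w(C),\alpha)+(\alpha,\alpha)\le8 .$$
So $k\le1$.

Suppose $k=1$. Either $(\alpha,\alpha)\le2$, or $\alpha$ has a single nonzero entry $\pm2$ and $(w(C),\alpha)=\pm1$. In both cases the inequality forces $(w(C),\alpha)=1$. Hence $\langle C,\eta\rangle=3$. But $C$ pairs to at most $1$ with each of the two members of $\mathcal A'\setminus\mathcal A$, and nonnegatively with every member of $\mathcal A$. So $\langle C,\eta\rangle\le2$, a contradiction.

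Suppose $k=0$. Then $\mathcal A'=\mathcal A\cup\{B'\}$ with $B'\notin\mathcal A$ and $\operatorname{dist}(B',C)=1$. There are three possibilities.

- If $|B'|=2$, then $B'\subset C$, so $B'\in\mathcal A$.
- If $|B'|=6$, then $\operatorname{dist}(B',\emptyset)=3$.
- If $|B'|=4$, write $B'=(C\setminus\{x\})\cup\{y\}$. There is a state $\{x,z\}\in\mathcal A$ disjoint from $B'$. In case (Sym) take $z\in\{5,6\}\setminus\{y\}$, and in case (Her) take $z=-3\operatorname{sgn}(x)$. Its distance from $B'$ is three.

Each is a contradiction. Thus $I(Y)_{N+1}\ne R_1\cdot I(Y)_N$. ∎

**Proposition 6.** $e(p+q)\ge e(p)+e(q)$.

*Proof.* Let $n=p+q$. Let $Y'\subset\mathfrak p_p$ and $Y''\subset\mathfrak p_q$ be the varieties of matrices with a repeated eigenvalue. The ideal of
$$W=(Y'\times\mathfrak p_q)\cup(\mathfrak p_p\times Y'')$$
is $I(Y')\otimes I(Y'')$. Its space of minimal generators is the tensor product of those of the two factors. So its largest minimal generator has degree $\binom p2+\binom q2+e(p)+e(q)$.

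By the fibre dimension statement in §2, both blocks have simple spectrum at the generic point of each component of $\{\operatorname{res}=0\}$. There the characteristic polynomial maps are smooth, and the block matrix lies in $Y$. So $\operatorname{res}$ is squarefree and divides $f|_{\mathfrak q}$ for every $f\in I(Y)$. The quotient lies in $I(W)$, since $\operatorname{res}$ vanishes identically on no component of $W$.

Let $\mathfrak a$ be the ideal generated by the elements of $I(W)$ of degree at most $\binom p2+\binom q2+e(n)$. Since $\deg\operatorname{res}=pq$, it contains $f|_{\mathfrak q}/\operatorname{res}$ for every minimal generator $f$ of $I(Y)$. By Lemma 1, $\mathfrak a$ and $I(W)$ agree on $\mathfrak q^\circ$.

Both ideals are invariant under the translations $A_1\mapsto A_1+s\mathbf 1$, and the translates of $\mathfrak q^\circ$ cover $\mathfrak q$. So $\mathfrak a=I(W)$, which gives the inequality. ∎

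**Remark.** For $\dim U=1$, the form $\langle\,,\rangle$ is that of the Kac–Moody root lattice obtained by adjoining one node to the diagram of $\mathfrak l$. This is $E_{\ell+1}$ in case (Sym) and $T_{2,\ell,\ell}$ in case (Her). The families in Proposition 5 are supported on the subdiagrams $E_7$ and $E_6$.

## 6. Proof of Theorem D

Put $c=n-r$, so that $n\ge2c+1$. The case $c=0$ of scalar matrices is clear, so let $c\ge1$.

Let $\mathcal M_j\subset R$ be the span of the $j\times j$ minors. Let $\delta$ be differentiation in the direction $\mathbf 1$. In the exterior algebra on $\theta_1,\dots,\theta_n,\zeta_1,\dots,\zeta_n$, put
$$z=\sum_{a,b} A_{ab}\theta_a\zeta_b,\qquad\omega=\sum_a\theta_a\zeta_a .$$
The coefficients of $z^j$ span $\mathcal M_j$, and $\delta z^{j+1}=(j+1)\omega z^j$. By the Lefschetz property, multiplication by $\omega^i$ is injective in exterior degrees at most $n-i$. In particular, $\delta:\mathcal M_{c+1}\to\mathcal M_c$ is surjective. Let $\mathcal T$ be its kernel.

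**Step 1: $I(Y_r)$ is generated in degrees $c+1$ and $c+2$.**

Let $\mathfrak d_j\subset R[x]$ be the prime ideal of $j\times j$ minors of $A-x\mathbf 1$. A general matrix of rank $c$ is diagonalizable, so $I(Y_r)=\mathfrak d_{c+1}\cap R$. This gives an exact sequence of graded $R$-modules
$$0\to I(Y_r)\to\mathfrak d_{c+1}\xrightarrow{\ \partial/\partial x\ }\mathfrak d_c(-1).\tag{5}$$

The ideal of $j\times j$ minors of a generic or generic symmetric matrix has a free resolution whose first three terms are generated in degrees $j$, $j+1$ and $j+2$. This is due to Lascoux and to Józefiak–Pragacz–Weyman; see [W, §§6.1, 6.3]. Substituting $A-x\mathbf 1$ gives a resolution of $\mathfrak d_j$ that is free over $R[x]$, hence over $R$.

On setting $A=0$, the first two differentials become $x$ times their values at $-\mathbf 1$. The augmented complex is exact at $-\mathbf 1$, because this matrix is invertible. We conclude:

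- $\operatorname{Tor}_1^R(\mathfrak d_j,\mathbb C)$ is concentrated in degree $j+1$.
- $\operatorname{Tor}_0^R(\mathfrak d_j,\mathbb C)$ equals $\mathcal M_j$ in degree $j$. In each degree $i>j$, setting $A=0$ identifies it with $\mathbb Cx^i$.

So on $\operatorname{Tor}_0$, the last map of (5) is $-\delta$ in degree $c+1$ and is bijective in higher degrees. By graded Nakayama, that map is surjective. The long exact sequence now gives
$$\operatorname{Tor}_1^R(\mathfrak d_c,\mathbb C)(-1)\to I(Y_r)\otimes_R\mathbb C\to\mathcal T\to0 .$$
This proves Step 1, and shows that $I(Y_r)_{c+1}=\mathcal T$.

If $n=2c+1$, then $\mu=(c,c,1)$ and $b(\mu)=c+2$, so Theorem A finishes the proof.

Now assume $n\ge2c+2$. Then $\mu=(n-c-1,c+1)$ has exactly one chain, so $\mathcal T$ is irreducible. It contains every minor of size $c+1$ with disjoint row and column sets. It remains to show that each $f\in I(Y_r)_{c+2}$ lies in $R_1\mathcal T$.

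**Step 2: reduction to $\mathcal M_{c+2}$.**

The variety $Y_r$ is invariant under adding scalar matrices. After subtracting an element of $\operatorname{tr}(A)\,\mathcal T$, we may therefore assume $\delta f=0$.

Since $f$ vanishes on matrices of rank at most $c$, it is the image under multiplication of some $\varphi\in R_1\otimes\mathcal M_{c+1}$. The equation $\delta f=0$ shows that $(1\otimes\delta)\varphi\in R_1\otimes\mathcal M_c$ multiplies into $\mathcal M_{c+1}$.

The tensors with this last property are spanned by Laplace expansions. By these we mean the coefficients of $y\otimes z^c$, where $y=\sum_aA_{ab}\theta_a$ or $y=\sum_bA_{ab}\zeta_b$. This follows from Pieri's rule:

- In case (Her), $R_1\otimes\mathcal M_c$ has four irreducible summands under $GL_n\times GL_n$. The expansions span the three having a factor $\bigwedge^{c+1}$.
- In case (Sym), the summands under $GL_n$ have shapes $(4,2^{c-1})$, $(3,2^{c-1},1)$ and $(2^{c+1})$. The expansions include both nonzero syzygies and expansions of nonzero minors, so they span the last two.

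In both cases the remaining Cartan summand multiplies injectively, and its image meets $\mathcal M_{c+1}$ in zero.

Now
$$(1\otimes\delta)(y\otimes z^{c+1})=(c+1)\,\omega\,(y\otimes z^c),$$
and multiplication by $\omega$ is injective in exterior degree $2c+1$. Hence there is a combination $\psi$ of coefficients of the elements $y\otimes z^{c+1}$ with $(1\otimes\delta)\psi=(1\otimes\delta)\varphi$. Then $\varphi-\psi\in R_1\otimes\mathcal T$.

Let $g\in\mathcal M_{c+2}$ be the image of $\psi$ under multiplication. We have $f-g\in R_1\mathcal T$, and so $\delta g\in\mathcal T$.

**Step 3: $g\in R_1\mathcal T$.**

Suppose $n=2c+2$. By the Lefschetz property, $\delta^2:\mathcal M_{c+2}\to\mathcal M_c$ is surjective. The two spaces have equal dimension, and $\delta^2g=0$. So $g=0$.

Suppose $n\ge2c+3$. Choose disjoint index sets $I,J,\{k\}$ with $|I|=|J|=c+1$. Expanding along column $k$ shows that $\det A_{I\cup k,J\cup k}$ lies in $R_1\mathcal T$. Its image under $\delta$ is $\pm\det A_{I,J}\neq 0$. Since $\mathcal T$ is irreducible, $\delta$ maps $\mathcal M_{c+2}\cap R_1\mathcal T$ onto $\mathcal T$.

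We may therefore assume $\delta g=0$. Then every first partial derivative of $g$ lies in $\mathcal M_{c+1}\cap\ker\delta=\mathcal T$. Euler's identity gives $g\in R_1\mathcal T$. ∎
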